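# The optimal triangularity order for diagram algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, Enyang and Goodman proved that the Murphy and seminormal bases of a tower of diagram algebras are related by a dominance-unitriangular matrix. We show that for every such tower there is a unique smallest suborder of dominance for which an integral triangular basis exists. We determine this order for the symmetric group, Hecke, Brauer, BMW and partition algebras. In the last three cases it is strictly smaller than dominance. For the Brauer and partition algebras we also compute every entry of the resulting transition matrix.

## 1. Results

Let $(A_r)$ be a tower satisfying axioms (D1)–(D6) of [BEG], over a domain $R$ with fraction field $\mathbb F$. A cell module $\Delta(\lambda)$ of $A_r$ has a Murphy $R$-basis $\{m_t\}$, indexed by the paths $t=(t(0),\dots,t(r)=\lambda)$ in the branching graph. Let $z_k^\kappa$ be the minimal central idempotents of $A_k^{\mathbb F}$, and put
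$$F_t=\prod_k z_k^{t(k)},\qquad f_t=m_tF_t .$$
The $f_t$ form the seminormal basis, and $F_t$ projects onto $\mathbb Ff_t$.

Write $s\unrhd t$ if $s(k)\unrhd t(k)$ for all $k$. For the Brauer, BMW and partition algebras the vertices are partitions. There $\kappa\unrhd\mu$ means that either $|\kappa|<|\mu|$, or $|\kappa|=|\mu|$ and $\kappa$ dominates $\mu$.

### Previous results

The main theorem of [BEG] (Theorem 3.5 there) is
$$m_t\in f_t+\sum_{s\rhd t}\mathbb F f_s,\qquad f_t\in m_t+\sum_{s\rhd t}\mathbb F m_s. \tag{1}$$
For Hecke algebras this goes back to Murphy [Mu]. For other diagram algebras, earlier work gave triangularity for the reverse lexicographic order [En, GG].

Armon and Halverson [AH] later computed the transition matrices from the natural to the seminormal basis for symmetric groups and for their finite, cyclotomic and affine Hecke algebras. Denominators in type A are studied in [RH, FLT]. For the Brauer, BMW and partition algebras, (1) is the strongest triangularity result I know of.

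### New results

Call a partial order $\le$ on the paths to $\lambda$ *admissible* if $t\le s$ implies $s\unrhd t$, and $\Delta(\lambda)$ has an $R$-basis
$$b_t=f_t+\sum_{s>t}p_{ts}f_s,\qquad p_{ts}\in\mathbb F. \tag{2}$$
Requiring leading coefficient $1$ loses nothing, since by (1) it would in any case be a unit of $R$. Thus (1) says that dominance is admissible.

**Theorem A.** *For every tower satisfying (D1)–(D6) and every $\lambda$, there is a unique smallest admissible order. An admissible order, with basis (2), is the smallest one if and only if $p_{ts}\notin R$ whenever $s$ covers $t$.*

For the five towers in the abstract, write $t\rightsquigarrow s$ if, for every $k$, the partition $s(k)$ either equals $t(k)$ or is obtained from it by one of these operations:

- moving one box to a higher row;
- deleting two boxes (Brauer and BMW algebras);
- deleting one box (partition algebras).

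We call the transitive closure of $\rightsquigarrow$ the *Bruhat order* on paths.

**Theorem B.** *Consider the symmetric group, Hecke, Brauer, BMW or partition algebras over their generic ground ring.*

1. *The smallest admissible order is the Bruhat order. Thus a suborder of dominance admits an integral triangular basis if and only if it contains the Bruhat order.*
2. *For the first four towers, the Murphy basis itself is Bruhat unitriangular: both formulas in (1) hold with the Bruhat order in place of dominance.*
3. *For the partition algebras, the Murphy basis is not Bruhat triangular in general, but the explicit integral basis of §5.2 is.*

Jucys–Murphy elements are diagonal in the basis $\{f_t\}$, so they act Bruhat triangularly on these integral bases. This sharpens [BEG, Theorem 4.7].

**Theorem C**, stated in §5, gives every $p_{ts}$ for the Brauer and partition algebras as an explicit weighted sum over chains.

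For symmetric groups and Hecke algebras the Bruhat order equals dominance, so Theorem B says that no change of integral basis improves (1). For the other three towers the improvement is strict. For example, for one Brauer or BMW path of length $2m$, formula (1) allows at least $(2m-5)!!$ terms, while Theorem B allows fewer than $4^m$ (§7).

Theorem A also covers the Temperley–Lieb algebras, the walled Brauer algebras and the tensor space quotients mentioned in [BEG]. We do not compute their smallest orders here.

## 2. Proof of Theorem A

We use the following consequence of (1):

> (†) If $x\in\Delta(\lambda)$ involves no $f_v$ with $u\rhd v$, then the coefficient of $f_u$ in $x$ equals the coefficient of $m_u$. In particular it lies in $R$.

Take two admissible orders, with bases $b$ and $b'$. Fix $t$, and let $U$ and $U'$ be the sets of paths strictly above $t$ in the two orders. The vector $b_t-b'_t$ has seminormal support in $U\cup U'$.

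Let $u$ be the first element of this support in a fixed linear extension of dominance. By (†), we can remove $u$ by subtracting an $R$-multiple of $b_u$ if $u\in U$, or of $b'_u$ if $u\in U'$. The support stays in $U\cup U'$, and its first element increases. Repeating, we obtain
$$b''_t:=b_t-\sum_{u\in U}c_ub_u=b'_t+\sum_{u\in U'}c'_ub'_u,\qquad c_u,c'_u\in R .$$
So $b''_t-f_t$ is supported in $U\cap U'$. The vectors $b''_t$ are integral and unitriangular with respect to the Murphy basis, so they form an $R$-basis.

Hence the intersection of two admissible orders is admissible. There are finitely many orders, and dominance is admissible, so a smallest admissible order exists.

Now let $\le$ be admissible with basis (2), and let $s$ cover $t$.

If $p_{ts}\in R$, replace $b_t$ by $b_t-p_{ts}b_s$ and delete the single relation $t<s$. This gives a smaller admissible order.

If $p_{ts}\notin R$, let $b'$ be a basis for any admissible suborder of $\le$. Then $b'_t=b_t+\sum_{u>t}c_ub_u$ with $c_u\in R$. The coefficient of $f_s$ in $b'_t$ is $p_{ts}+c_s\neq0$, so the suborder contains $t<s$. If this holds for all covers, the suborder equals $\le$. ∎

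## 3. The Bruhat order

Fix $n=r+1$, and let $\varepsilon_1,\dots,\varepsilon_n$ be the orthonormal basis of $\mathbb Z^n$. The vectors $\pm\varepsilon_a$ are called *letters*. Order them by the linear function $\operatorname{ht}$ with $\operatorname{ht}(\varepsilon_a)=-a$:
$$\varepsilon_n<\dots<\varepsilon_1<-\varepsilon_1<\dots<-\varepsilon_n .$$
A *root* is a difference of two distinct letters. The roots of positive height are
$$\Phi^+=\{\varepsilon_a-\varepsilon_b:a<b\}\cup\{-\varepsilon_a-\varepsilon_b:a\le b\}.$$

A *walk* is a sequence $w(0),\dots,w(r)$ in $\mathbb Z^n$, starting at a fixed partition, whose increments $w_k=w(k)-w(k-1)$ are letters. Its height is $\sum_k\operatorname{ht}w(k)$. A *path* is a walk consisting of partitions.

Brauer and BMW paths start at $0$. Standard tableaux are those paths from $0$ whose letters all have sign $+$.

For the partition algebras, $A_{2k}=P_k(\delta)$ and $A_{2k+1}=P_{k+1/2}(\delta)$. Here we fix a large $N$ and add a first row to each partition, making its size $N$ at even levels and $N-1$ at odd levels. The paths then start at $(N)$, and their letters have alternating signs $-,+,-,\dots$.

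For walks, write $w\rightsquigarrow w'$ if $w'(k)-w(k)\in\Phi^+\cup\{0\}$ for all $k$. On the paths of our towers this is the relation of §1. Let $\le$ be its transitive closure on all walks. Comparing heights shows that $\le$ is a partial order, and that if $t\le w\le s$ and $t(k)=s(k)$, then $w(k)=t(k)$.

Positive roots have coordinate sum at most $0$. So if $t$ and $s$ have the same sequence of signs, every walk between them has that sequence too.

A *move at positions* $j<k$ changes a walk $w$ into a walk $w+\beta\mathbf 1_{[j,k)}$ with $\beta\in\Phi^+$. It changes only the letters $w_j,w_k$, and preserves their sum. A nonzero sum of two letters determines them up to order, so there are two kinds of move:

- a *swap* $(x,y)\mapsto(y,x)$, with $x<y$ and $x+y\neq0$;
- a *raise* $(x,-x)\mapsto(y,-y)$, with $x<y$.

Similar moves occur in the Bruhat orders for Lie superalgebras [Br, CLW].

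**Lemma 1.** *Suppose $w\rightsquigarrow w'$ and $w(r)=w'(r)$. Consider the maximal intervals on which $w'-w$ is a nonzero constant. These constants can be added to $w$ one interval at a time, in an order that makes each addition a move.*

*Proof.* The order matters only where two intervals meet. Suppose the constants are $\beta$ at time $k-1$ and $\gamma\ne\beta$ at time $k$, and put $x=w_k$.

For a root $\alpha$, the vector $x+\alpha$ is a letter exactly when $(x,\alpha)<0$. Since $x+\gamma-\beta$ is a letter other than $x$, we have $(x,\gamma-\beta)<0$. Hence $x+\gamma$ or $x-\beta$ is a letter.

In the first case, require the right interval to be treated before the left one. Otherwise require the opposite. These requirements orient the edges of a forest, so they can all be met. ∎

**Lemma 2.** *Let $t=w^0\rightsquigarrow\dots\rightsquigarrow w^h=s$ be a chain of walks, where $t$ and $s$ are paths. It can be transformed into a chain of paths from $t$ to $s$. The transformation lowers the height of no point $w^l(k)$, and fixes every point that is already a partition.*

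In particular, $\le$ restricts to the Bruhat order of §1.

*Proof.* Put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and
$$\varphi_i(\mu)=\mu+\left\lceil\tfrac12\max(0,\mu_{i+1}-\mu_i)\right\rceil\alpha_i .$$
If $|(\gamma,\alpha_i)|\le2$, then $\varphi_i(\mu+\gamma)-\varphi_i(\mu)$ is either $\gamma$ or $\gamma'=\gamma-\operatorname{sgn}(\gamma,\alpha_i)\,\alpha_i$.

If $\gamma$ is a letter, so is $\gamma'$. If $\gamma\in\Phi^+$, then $\gamma'\in\Phi^+\cup\{0\}$:

- when $|(\gamma,\alpha_i)|\le1$, we have $\gamma\neq\alpha_i$, and $\gamma'$ is obtained by exchanging coordinates $i$ and $i+1$;
- when $\gamma=\alpha_i$, we get $0$;
- when $\gamma=-2\varepsilon_i$ or $-2\varepsilon_{i+1}$, we get $-\varepsilon_i-\varepsilon_{i+1}$.

So applying $\varphi_i$ to every point gives another chain of walks from $t$ to $s$. If some point is not weakly decreasing, a suitable $\varphi_i$ increases the total height of the chain. This height is bounded, because every walk stays below $s$.

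Eventually, therefore, all points are weakly decreasing. Positive roots have last coordinate at most $0$, so $w^l(k)_n\ge s(k)_n\ge0$. All points are then partitions. ∎

For standard tableaux, dominance is the restriction of the order on words generated by swaps, by Ehresmann's criterion. Lemma 2 therefore shows that it equals the Bruhat order. This special case is known [BW].

**Lemma 3.** *Let $s$ cover $t$ in the Bruhat order on paths to $\lambda$. There are positions $j<k$ such that every walk $w$ with $t<w\le s$ is obtained from $t$ by a single move at $j,k$. If $w(j)$ is a partition, then $w=s$.*

*Proof.* Let $t<w\le s$. Applying Lemma 2 to a chain through $w$ turns $w$ into a path strictly above $t$ and weakly below $s$. That path must be $s$. Hence
$$w(l)=s(l)\quad\text{whenever $w(l)$ is a partition.} \tag{3}$$
It follows that $w-t$ has the same support $I$ as $s-t$.

If in addition $t\rightsquigarrow w$, then $I$ is an interval $[j,k)$ and $w-t$ is constant on it. Otherwise the first move in Lemma 1 would produce a smaller support.

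By Lemma 1, every $w$ is reached from $t$ by a sequence of moves, and we induct along this sequence. Suppose that $w=t+\gamma\mathbf 1_I$ with $\gamma\in\Phi^+$, and that the next move gives $w'=w+\gamma'\mathbf 1_J\le s$. Then $J\subseteq I$.

If $J$ shares neither end with $I$, the two moves involve different letters. Then $t+\gamma'\mathbf 1_J$ is a walk between $t$ and $s$ whose support is too small, a contradiction.

So $J$ shares an end with $I$. Then $\gamma+\gamma'$ is a difference of two letters and has positive height, so it lies in $\Phi^+$. Thus $t\rightsquigarrow w'$, which forces $J=I$.

This proves the first assertion. The second follows from (3). ∎

Write $\|\cdot\|$ for the $\ell^1$ norm, and put $\mathcal L_i=\{\pm\varepsilon_1,\dots,\pm\varepsilon_i\}$.

**Lemma 4.** *Let $u,v$ be walks, and put $D=v-u$. Suppose that for every $k$:*

- *(a) either $u_k=v_k$, or both letters lie in $\mathcal L_i$;*
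- *(b) $D(k)_i+\sum_{j<i}|D(k)_j|\le0$.*

*Then $u\le v$.*

*Proof.* Let $\tau=-\varepsilon_i$, the largest letter of $\mathcal L_i$. By (a), $D$ is supported in the first $i$ coordinates. By (b), for a large enough integer $H$, the vectors $B(k)=H\tau-D(k)$ satisfy
$$\|B(k)\|\le H\quad\text{for all }k. \tag{4}$$
Also $\|B(k)\|\equiv H\pmod 2$. We prove by induction on $H$ that (a) and (4) imply $u\le v$. If $H=0$, then $u=v$.

For $H\ge1$ we construct letters $y(k)\in\mathcal L_i$, with $y(0)=\tau$, such that $\|B(k)-y(k)\|\le H-1$ and $u_k+y(k-1)-y(k)$ is a letter. Write $x=u_k$, $y=y(k-1)$ and $B=B(k)$.

- If $u_k=v_k$, or if $\|B\|\le H-2$, take $y(k)=y$.
- Otherwise $\|B\|=H$. If $x+y=0$, take any $y(k)$ with $(B,y(k))>0$.
- In the remaining case, take $y(k)\in\{x,y\}$ with $(B,y(k))>0$. If there were no such choice, we would have $\|B-x-y\|=H+2$. But $B-x-y=(B(k-1)-y)-v_k$ has norm at most $H$.

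Now $u'(k)=u(k)+\tau-y(k)$ defines a walk with $u\rightsquigarrow u'$. The pair $u',v$ satisfies (a), and satisfies (4) with $H-1$ in place of $H$. Hence $u\le u'\le v$. ∎

## 4. Triangularity for the BMW and Brauer algebras

### 4.1. The Murphy basis as tangles

We work in the Kauffman tangle category, composing from right to left, so that $A_r=\operatorname{End}(r)$. The crossings satisfy
$$(g_j-q)(g_j+q^{-1})(g_j-\rho^{-1})=0 .$$
Put $T_j=qg_j$. Setting $q=\rho=1$ gives the Brauer category over $\mathbb Z[\delta]$, and this section applies to both categories.

We use two standard facts over $\mathbb F$ [W1, W2].

- The idempotents $z^\kappa$ are natural: $\phi z_l^\kappa=z_{l'}^\kappa\phi$ for every $\phi\in\operatorname{Hom}(l,l')$. Here $z_l^\kappa=0$ if $\kappa$ does not occur at level $l$.
- The product $z_{l+1}^{\kappa'}(z_l^\kappa\otimes1)$ vanishes unless $\kappa$ and $\kappa'$ differ by one box.

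For a partition $\mu$, put $\ell_i=\mu_1+\dots+\mu_i$, $\ell=|\mu|$ and $S_\mu=\sum_{w\in\mathfrak S_\mu}T_w$. To an edge $\mu\to\mu'$ attach the morphism $U\in\operatorname{Hom}(\ell+1,|\mu'|)$ given by
$$U=\begin{cases}\displaystyle\sum_{j=\ell_{a-1}+1}^{\ell_a+1}T_jT_{j+1}\cdots T_\ell,&\mu'=\mu+\varepsilon_a,\\[3mm]
(1^{\otimes(\ell-1)}\otimes\cap)\,T_{\ell-1}T_{\ell-2}\cdots T_{\ell_a},&\mu'=\mu-\varepsilon_a.\end{cases}$$
Empty products are $1$. These are the branching factors $u^*$ of [EG], with the auxiliary cups omitted. The compatibility relation (D6) gives
$$U(S_\mu\otimes1)\in S_{\mu'}\operatorname{Hom}(\ell+1,|\mu'|). \tag{5}$$

For a path $t$, let $M_t=U_r\cdots U_1$, with identity strands added on the right of each factor. Then $\Delta(\lambda)$ is a quotient of the right $A_r$-module $S_\lambda\operatorname{Hom}(r,|\lambda|)$, and $m_t$ is the image of $M_t$.

**Lemma 5.** *If $\mu$ has at most $i$ rows and $z^\kappa_{|\mu|}S_\mu\ne0$, then $\kappa$ has at most $i$ rows.*

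*Proof.* For each simple transposition $s_j\in\mathfrak S_\mu$ we have $S_\mu\in(1+T_j)A_{|\mu|}$. So on the left cell module labelled $\kappa$, the image of $S_\mu$ is killed by all the elements $(g_j-q)(g_j-\rho^{-1})$ with $s_j\in\mathfrak S_\mu$.

These elements therefore have a nonzero common kernel. Matrix rank cannot increase under specialization, so the same is true at $q=\rho=1$, where they become $2(1-s_j)$. Thus the Brauer cell module $\Delta(\kappa)$ over $\mathbb Q(\delta)$ has a nonzero $\mathfrak S_\mu$-invariant.

As an $\mathfrak S_{|\mu|}$-module, this cell module is induced from the outer tensor product of the Specht module $S^\kappa$ with a module of perfect matchings. Each constituent $S^\nu$ therefore has $\nu\supseteq\kappa$. By Young's rule, a constituent with an $\mathfrak S_\mu$-invariant has at most $i$ rows. ∎

### 4.2. Bruhat triangularity

**Proposition 6.** *If $M_tF_s\ne0$, then $t\le s$.*

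*Proof.* By naturality,
$$M_tF_s=z^{s(r)}U_r\cdots z^{s(1)}U_1 .$$
At time $k$, split $z^{s(k)}$ into a sum of products of commuting idempotents
$$\Pi_k=\prod_{i=1}^n z^{\kappa^i(k)}_{t(k)_1+\dots+t(k)_i},\qquad \kappa^n(k)=s(k),$$
where each factor acts on the leftmost strands. Put $\kappa^0(k)=\varnothing$. For some choice of the partitions $\kappa^i(k)$ we have
$$\Pi_rU_r\cdots\Pi_1U_1\ne0 .$$
This choice has three properties.

**(i) $\kappa^i(k)$ has at most $i$ rows.** Each factor of $\Pi_k$ commutes with $S_{t(k)}$. By (5) and induction, $\Pi_kU_k\cdots\Pi_1U_1$ has $\Pi_kS_{t(k)}$ as a left factor. So $\Pi_kS_{t(k)}\neq0$, and Lemma 5 applies to the first $i$ rows of $t(k)$.

**(ii) $\|\kappa^i(k)-\kappa^{i-1}(k)\|\le t(k)_i$.** This follows from $\Pi_k\ne0$ and the branching rule.

**(iii) Let $t_k=\pm\varepsilon_a$. Then $\kappa^i(k)=\kappa^i(k-1)$ for $i<a$, and these two partitions differ by one box for $i\ge a$.**

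To prove (iii), take $\ell_i$ with respect to $\mu=t(k-1)$. For $i<a$, the morphism $U_k$ is the identity on the first $\ell_i$ strands. For $i\ge a$, it factors as
$$U_k=(U'\otimes1)(1^{\otimes\ell_i}\otimes\sigma),\qquad U'\in\operatorname{Hom}(\ell_i+1,\ell_i\pm1).$$
Here $\sigma$ is a braid that brings the new strand to position $\ell_i+1$. When a box is removed, this factorization comes from sliding the cap past the later strands. By naturality,
$$z^{\kappa'}U'(z^\kappa_{\ell_i}\otimes1)=U'z_{\ell_i+1}^{\kappa'}(z^\kappa_{\ell_i}\otimes1),$$
and the branching rule gives (iii).

Now interpolate between $t$ and $s$ by setting
$$w^i(k)=\big(\kappa^i(k)_1,\dots,\kappa^i(k)_i,\ t(k)_{i+1},\dots,t(k)_n\big).$$
Then $w^0=t$ and $w^n=s$. By (i) and (iii), each $w^i$ is a walk, and the pair $w^{i-1},w^i$ satisfies Lemma 4(a). For $D=w^i-w^{i-1}$, properties (i) and (ii) give
$$D(k)_i+\sum_{j<i}|D(k)_j|=\|\kappa^i(k)-\kappa^{i-1}(k)\|-t(k)_i\le0 .$$
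By Lemma 4, $t=w^0\le w^1\le\dots\le w^n=s$. ∎

With Lemma 2, this proves Theorem B(2) for the BMW and Brauer algebras, since the inverse of a unitriangular matrix is unitriangular for the same order. For the symmetric group and Hecke algebras, B(2) is (1).

## 5. The entries, and a new basis for the partition algebra

In this section $A_r$ is a Brauer or partition algebra over $\mathbb Z[\delta]$. In the partition case we allow only walks with alternating signs. We also read $N$ as $\delta$ in the length of the added first row.

For a partition $\mu$, define
$$c_\mu(\varepsilon_a)=\mu_a-a,\qquad c_\mu(-\varepsilon_a)=a-\mu_a-\delta .$$
Give each move $w\to w'$ a weight $\theta(w,w')$:

| Move | Weight |
|---|---|
| swap | $-1$ |
| raise $x\mapsto y$, same sign | $1$ |
| raise $x\mapsto y$, opposite signs, $y\ne-x$ | $-1$ |
| raise $x\mapsto-x$ | $-2$ |

Fix a path $s$ to $\lambda$ and put $p_{ss}=1$. For any other walk $w$ to $\lambda$, let $j$ be the first position with $w_j\neq s_j$, and put $\mu=s(j-1)$. Define
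$$p_{ws}=\frac1{c_\mu(s_j)-c_\mu(w_j)}\sum_{w'}\theta(w,w')\,p_{w's}, \tag{6}$$
where the sum runs over the moves $w\to w'$ at positions $j,k$ with $k>j$.

The denominator is nonzero. Indeed, the numbers $\mu_a-a$ are distinct, and letters of opposite signs are compared only in the Brauer case, where $\delta$ separates them. The recursion terminates because moves increase height.

Unrolling (6) expresses $p_{ws}$ as a sum, over chains of moves from $w$ to $s$, of products of explicit factors. In particular, $p_{ws}=0$ unless $w\le s$.

**Theorem C.** *For the Brauer algebra, $m_t=\sum_sp_{ts}f_s$. For the partition algebra, the vectors $b_t$ of §5.2 form a $\mathbb Z[\delta]$-basis of $\Delta(\lambda)$, and $b_t=\sum_sp_{ts}f_s$.*

The proof inserts a Casimir operator into a product of creation and annihilation operators. This is in the spirit of Howe duality [Ho] and of the ABRR equation [ABRR].

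It suffices to verify identities at $\delta=N$ for all large integers $N$. We use Schur–Weyl duality on tensor powers of $V=\mathbb C^N$, which has orthonormal basis $v_1,\dots,v_N$ [W1, HR]. For large $N$ the diagrams act faithfully, and the idempotents act as follows.

- In the Brauer case, $z_l^\kappa$ is the $\kappa$-isotypic projection for $O_N$ on $V^{\otimes l}$.
- In the partition case, $z_{2l}^\kappa$ is the isotypic projection for $\mathfrak S_N$ on $V^{\otimes l}$. On $V^{\otimes l}\otimes v_i$, the idempotent $z_{2l+1}^\kappa$ is the isotypic projection for the stabilizer of $i$.

### 5.1. Operators for the Brauer algebra

Let $P=\mathbb C[\xi_{ai}:1\le a\le n,\ 1\le i\le N]$. Let $P_\mu$ be the part that has degree $\mu_a$ in the $a$-th row of variables. Put
$$X_{\varepsilon_a}(i)=\xi_{ai},\qquad X_{-\varepsilon_a}(i)=\partial_{ai}.$$
For a walk $w$ to $\lambda$, define an $O_N$-map $W_w:V^{\otimes r}\to P_\lambda$ by
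$$W_w(v_{i_1}\otimes\dots\otimes v_{i_r})=X_{w_r}(i_r)\cdots X_{w_1}(i_1)\cdot1 .$$

Embed $P_\mu$ in $V^{\otimes|\mu|}$ by sending a monomial to $S_\mu$ applied to the corresponding pure tensor. The morphisms $U$ of §4.1 then become multiplication and differentiation. Hence $W_t=M_t$ for every path $t$.

The operators
$$E_{ab}=\sum_i\xi_{ai}\partial_{bi},\qquad Q_{ab}=\sum_i\xi_{ai}\xi_{bi},\qquad D_{ab}=\sum_i\partial_{ai}\partial_{bi}$$
commute with $O_N$. With $G_{ii'}=\sum_a\xi_{ai}\partial_{ai'}$, the Casimir operator of $O_N$ is $Z=-\frac12\sum_{i<i'}(G_{ii'}-G_{i'i})^2$. Moving derivatives to the right gives, on $P_\mu$,
$$2Z=\sum_{a,b}E_{ab}E_{ba}+(N-n-1)|\mu|-\sum_{a,b}Q_{ab}D_{ab}.$$
Using $[E_{ab},E_{ba}]=E_{aa}-E_{bb}$, we obtain
$$Z=\chi(\mu)+\sum_{a<b}E_{ba}E_{ab}-\sum_{a<b}Q_{ab}D_{ab}-\tfrac12\sum_aQ_{aa}D_{aa}, \tag{7}$$
where $\chi(\mu)=\frac12\sum_a\mu_a(\mu_a+N-2a)$. On the irreducible $O_N$-module labelled $\kappa$, the operator $Z$ acts by $\chi(\kappa)$.

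### 5.2. Operators and basis for the partition algebra

Now let $P=(\mathbb C^{n+1})^{\otimes N}$. Its basis consists of the colourings of $N$ sites by $1,\dots,n$ and a hole $\bullet$. Let $P_\mu$ be spanned by the colourings with $\mu_a$ sites of colour $a$.

Write $e^{(i)}_{ab}$ for the matrix units at site $i$, and put
$$X_{\varepsilon_a}(i)=e^{(i)}_{a\bullet},\qquad X_{-\varepsilon_a}(i)=e^{(i)}_{\bullet a},\qquad E_{ab}=\sum_ie_{ab}^{(i)} .$$
Let $K=\lceil r/2\rceil$. Define $W_w(v_{i_1}\otimes\dots\otimes v_{i_K})$ by applying the operators $X_{w_k}(i_{\lceil k/2\rceil})$, for $k=1,\dots,r$ in turn, to the constant colouring $1$. If $r$ is odd, we fix $i_K=N$.

Let $Z$ be the sum of all transpositions of sites that are not holes. On $P_\mu$,
$$Z=\tfrac12\Big(\sum_{a,b}E_{ab}E_{ba}-n|\mu|\Big)=\chi(\mu)+\sum_{a<b}E_{ba}E_{ab}, \tag{8}$$
where now $\chi(\mu)=\frac12\sum_a\mu_a(\mu_a+1-2a)$. The sum of transpositions acts on $S^\kappa$ by the content sum, which is $\chi(\kappa)$.

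**The Murphy basis.** Multiplying out the branching factors of [EG] gives the following description. Read the letters of $t$ in order, with positions $2l-1$ and $2l$ belonging to input $l$.

- The letter $-\varepsilon_1$ starts a new block at the current input.
- The letter $-\varepsilon_a$, for $a\ge2$, joins the current input to any one open block of colour $a$.
- The letter $\varepsilon_a$, for $a\ge2$, leaves the current block open, with colour $a$.
- The letter $\varepsilon_1$ closes the current block.

At the end, attach the open blocks of each colour $a\geq 2$ bijectively to the $\lambda_a$ outputs belonging to row $a$. If $r$ is odd, the current block stays open and is attached to one extra output. Then $m_t$ is the class of the sum of all diagrams obtained in this way. Each of them has $\nu(t)$ blocks, where $\nu(t)$ is the number of letters $-\varepsilon_1$ in $t$.

**The new basis.** The *span* of a block is the interval from its first input to its last, extended to $K$ if the block is still open at the end. For a diagram $d$, let $\mathcal O(d)$ be the set of pairs of blocks whose spans meet. For $J\subseteq\mathcal O(d)$, let $d/J$ be obtained by merging the pairs in $J$. Put
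$$B_t=\sum_d\ \sum_{J\subseteq\mathcal O(d)}(-1)^{|J|}\,d/J,$$
where $d$ runs over the diagrams in the sum for $m_t$. Let $b_t$ be the class of $B_t$ in $\Delta(\lambda)$. This makes sense because $B_t$, like the original sum, is symmetrized over the outputs in each row.

The cell module is formed by discarding diagrams with too few propagating blocks and imposing the symmetric group cell relations on the outputs. As a $\mathbb Z[\delta]$-module, it is therefore graded by the number of blocks. Merging reduces that number, so
$$b_t\in m_t+\sum_{\nu(u)<\nu(t)}\mathbb Z[\delta]\,m_u . \tag{9}$$
Hence the $b_t$ form a $\mathbb Z[\delta]$-basis.

By inclusion–exclusion, the inner sum in $B_t$ acts on a pure tensor by testing two conditions: the site $i_l$ is constant on each block, and blocks whose spans meet have different sites.

These are exactly the conditions under which the recolourings defining $W_t$ can be carried out. A new block must start at a site of colour $1$, and each letter $-\varepsilon_a$ with $a\ge2$ continues the block that occupies its site. Identifying a colouring with the corresponding symmetrized output tensor, we conclude that $B_t=W_t$.

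### 5.3. Proof of Theorem C

Fix a time $l$. Insert $Z$ between the $l$-th and $(l+1)$-st operators in $W_w$, and precompose with $F_s$. By equivariance of the first $l$ operators, the result is $\chi(s(l))W_wF_s$.

We evaluate it a second way, using (7) or (8). Each nonscalar term has the form $E^-_\beta E^+_\beta$, where $\beta\in\Phi^+$ and $E_\beta^\pm$ changes the weight by $\pm\beta$.

Commute $E^+_\beta$ to the right, where it kills the initial vector. Commute $E^-_\beta$ to the left. A term in which it reaches the far left factors through $P_{\lambda+\beta}$. By degree and Young's rule, this space does not contain the irreducible module labelled $\lambda$. Such a term therefore vanishes on the image of $F_s$.

Each remaining term contains one commutator $[E^+_\beta,X_{w_j}]$ with $j\le l$, and one commutator $[X_{w_k},E^-_\beta]$ with $k>l$. The nonzero commutators, with the index $i$ unchanged, are
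$$[E_{ab},X_{\varepsilon_b}]=X_{\varepsilon_a},\qquad [E_{ab},X_{-\varepsilon_a}]=-X_{-\varepsilon_b},$$
and, in the Brauer case,
$$[D_{ab},X_{\varepsilon_a}]=(1+\delta_{ab})X_{-\varepsilon_b},\qquad [X_{-\varepsilon_a},Q_{ab}]=(1+\delta_{ab})X_{\varepsilon_b}.$$
So each remaining term is a move at positions $j\le l<k$, and its coefficient is the weight in the table. Thus
$$\big(\chi(s(l))-\chi(w(l))\big)W_wF_s=\sum_{\substack{w\to w'\text{ at }j,k\\ j\le l<k}}\theta(w,w')\,W_{w'}F_s . \tag{10}$$

We now prove $W_wF_s=p_{ws}W_sF_s$ by downward induction on height. For $w\ne s$, take $l$ to be the first position where $w$ and $s$ differ. The scalar on the left of (10) is then the denominator in (6). A move with $j<l$ has $w'(j)=s(j)+\beta$, so $w'\not\le s$, and it contributes zero by induction. The other moves give exactly (6).

For the Brauer algebra we obtain $m_tF_s=p_{ts}f_s$, as required.

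For the partition algebra we obtain $b_t=\sum_{s\ge t}p_{ts}\,b_sF_s$, with $b_sF_s\in\mathbb Ff_s$. By (†) and (9), the coefficient of $f_t$ in $b_t$ is $1$. Hence $b_tF_t=f_t$ for every $t$, which finishes the proof. ∎

## 6. Optimality

We now know that the Bruhat order is admissible for all five towers. By Theorem A, it remains to show that $p_{ts}\notin R$ when $s$ covers $t$.

### Brauer and partition algebras

Take $j,k$ as in Lemma 3, and put
$$\mu=t(j-1),\qquad x=t_j,\qquad y=s_j,\qquad C=c_\mu(y)-c_\mu(x).$$
Both $\mu+x$ and $\mu+y$ are partitions.

**The cover is a swap.** Lemma 3 shows that no walk lies strictly between $t$ and $s$. Hence
$$p_{ts}=-1/C .$$
If $x$ and $y$ have the same sign, then $C\ge2$, as it is the content difference of two distinct addable boxes or two distinct removable boxes. Otherwise we are in the Brauer case, and $C\in-\delta+\mathbb Z$.

**The cover is a raise.** List the letters from $y$ down to $x$ as $y=y_0>y_1>\dots>y_d=x$. By Lemma 3, the walks between $t$ and $s$ are those with letters $(y_i,-y_i)$ at positions $j,k$. Moreover, $\mu+y_i$ is not a partition for $0<i<d$. Since $\mu+\varepsilon_1$ is always a partition, there are three cases:

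1. $y=\varepsilon_a$, $x=\varepsilon_{a+d}$, and $\mu_a=\dots=\mu_{a+d-1}>\mu_{a+d}$.
2. $y=-\varepsilon_{a+d}$, $x=-\varepsilon_a$, and $\mu_a>\mu_{a+1}=\dots=\mu_{a+d}$.
3. $y=-\varepsilon_d$, $x=\varepsilon_1$, and $\mu_1=\dots=\mu_d$. This occurs only for the Brauer algebra.

In each case $y_0,\dots,y_{d-1}$ have the same sign, and $c_\mu(y)-c_\mu(y_i)=i$ for $i<d$.

Let $p_i$ be the coefficient $p_{ws}$ of the walk with letters $(y_i,-y_i)$. Then (6) gives $p_0=1$ and $ip_i=p_0+\dots+p_{i-1}$ for $0<i<d$. So $p_i=1$ for all $i<d$. One more application of (6) gives
$$p_{ts}=\frac dC\ \text{ with }C>d\quad\text{(cases 1 and 2)},\qquad p_{ts}=\frac{d+1}{\delta+2\mu_1-d-1}\quad\text{(case 3)}.$$

For every cover, therefore, $0<|p_{ts}|<1$ when $\delta$ is a large integer. Hence $p_{ts}\notin\mathbb Z[\delta]$. The Brauer cell modules with $|\lambda|=r$ give the same conclusion for $\mathbb Z\mathfrak S_r$.

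### BMW and Hecke algebras

Let $R\to R_0$ be the specialization to the Brauer algebra ($R_0=\mathbb Z[\delta]$) or to the symmetric group ($R_0=\mathbb Z$). It carries Murphy bases to Murphy bases. Let $R'$ be the localization of $R$ at the kernel.

The natural map
$$A_k^{R'}\to\bigoplus_\kappa\operatorname{End}_{R'}\Delta^{R'}(\kappa)$$
is a map of finite free modules. It is an isomorphism modulo the maximal ideal, by split semisimplicity of the specialized algebra. So it is an isomorphism.

Consequently the central idempotents are defined over $R'$ and specialize to their classical counterparts. The same then holds for the $f_t$ and for both unitriangular transition matrices. If a cover coefficient lay in $R$, its specialization would lie in $R_0$, which we have just excluded.

This proves Theorem B(1). ∎

## 7. How much smaller the order is

**Brauer and BMW algebras.** Let $m\ge3$, $r=2m$ and $\lambda=\varnothing$. Let $t$ have $m$ letters $\varepsilon_1$ followed by $m$ letters $-\varepsilon_1$.

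Every path with $s(2)=s(2m-2)=\varnothing$ dominates $t$, and there are $(2m-5)!!$ such paths.

On the other hand, adding a positive root never increases $\sum_{a\ge2}\mu_a$. So every path $s\ge t$ consists of partitions with at most one row. The number of such paths is the Catalan number $\frac1{m+1}\binom{2m}m<4^m$.

**Partitions of equal size.** The improvement persists when $s(k)$ and $t(k)$ always have the same size. We adapt an example from [CLW, §2.3]. Extend a common path to $(15,12,9,6,3)$ by the letters
$$t:\ \varepsilon_4,-\varepsilon_3,\varepsilon_5,-\varepsilon_2,\varepsilon_1,\qquad s:\ \varepsilon_1,-\varepsilon_2,\varepsilon_4,-\varepsilon_3,\varepsilon_5 .$$
At every level, $s(k)$ dominates $t(k)$ in the classical sense.

A chain of moves from $t$ to $s$ must fix the common initial path and all signs. No two of the five letters are negatives of each other, so the chain consists of swaps of letters with the same sign. Such a swap cannot put $-\varepsilon_2$ before the larger letter $-\varepsilon_3$. Hence $t\not\le s$, and the $(t,s)$ entry vanishes in both transition matrices.

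**Partition algebras.** In $P_6(\delta)$, let $t$ have the letters $(-\varepsilon_1,\varepsilon_2)$ three times, followed by $(-\varepsilon_2,\varepsilon_1)$ three times. Then $m_t$ is the sum of the six matchings of inputs $1,2,3$ with inputs $4,5,6$.

As a bilinear form on $V^{\otimes3}$, this element is nondegenerate on $\operatorname{Sym}^3V$. The monomials $v_i^2v_j$ with $i\ne j$ span the permutation module of shape $(N-2,1,1)$. Hence $m_tF_s\ne0$ for some path $s$ with $s(6)=(N-2,1,1)$.

By (1), $s\unrhd t$. But $t(6)=(N-3,3)$, and $s(6)-t(6)=(1,-2,1)$ is not a sum of positive roots. So $t\not\le s$.

Thus the Bruhat order is strictly smaller than dominance for the partition algebras, and their Murphy basis is not Bruhat triangular. Together with Theorem C, this proves Theorem B(3). ∎
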